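\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4}
\title{Finding paths of linear length in sparse random graphs:\\ beyond depth first search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{ques}{Question}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GG}{\mathcal{G}}

\begin{document}
\maketitle

\begin{abstract}
We study the number of adjacency queries that an adaptive algorithm needs in order to find a path of linear length in $G\sim\GG(n,p)$, where $p=\frac{1+\eps}{n}$ and $\eps>0$ is a small constant. Its order of magnitude is known from work of Ferber, Krivelevich, Sudakov and Vieira and of Ir\v{s}i\v{c}, Portier and Versteegen.

Let $\rho\approx2\eps$ be the density of the giant component. We prove that for a path of length $\ell=x\eps^2n$ the answer is
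$\frac{\ell}{\rho p}\left(1+\left(\frac16+o(1)\right)x\right)$,
where the error term vanishes as $x,\eps\to0$. With fewer queries the probability of success is exponentially small. Depth first search gives $\frac14$ in place of $\frac16$, and so it is not optimal. For every $x\le1$, which is the whole range that depth first search can reach, our lower and upper bounds differ by at most ten percent.
\end{abstract}

\section{Introduction}
Suppose that a random graph $G\sim\GG(n,p)$ is hidden, and that an algorithm may ask, one pair at a time and guided by the earlier answers, whether two vertices are adjacent. The algorithm \emph{finds} a graph if every edge of that graph has been queried with a positive answer. Ferber, Krivelevich, Sudakov and Vieira \cite{FKSV1,FKSV} asked how many queries it takes to find a given structure. A structure with $\ell$ edges requires about $\ell/p$ queries, and for Hamilton cycles this many suffice \cite{FKSV1}.

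Paths in the supercritical regime are more expensive. From now on $p=c/n$, where $c=1+\eps$ and $\eps>0$ is a small constant. With high probability (whp) $G$ has a path of linear length \cite{AKS}, and a longest path has length $\Theta(\eps^2n)$. The main theorem of \cite{FKSV} says that finding a path of length $\ell=\Omega(\eps^{-1}\log(1/\eps))$ with probability $q$ takes $\Omega\big(\frac{q\ell}{p\eps\log(1/\eps)}\big)$ queries. Ir\v{s}i\v{c}, Portier and Versteegen \cite{IPV} removed both logarithms, as conjectured in \cite{FKSV}. Their bound $\Omega\big(\frac{q\ell}{p\eps}\big)$ matches, up to a constant factor, the cost of depth first search (DFS) as analysed by Krivelevich and Sudakov \cite{KS}.

DFS itself is understood precisely. Let $\rho=2\eps-O(\eps^2)$ be the positive root of $1-\rho=e^{-c\rho}$. The limit shape obtained by Enriquez, Faraud and M\'enard \cite{EFM} implies that after $t\rho n/p$ queries, $t\le\frac12$, DFS holds a path of length $(t-t^2+O(\eps t^2))\rho^2n$. The longest path that it ever finds has length $(1+O(\eps))\eps^2n$; see also Diskin and Krivelevich \cite{DK}. Thus for small $x$ it spends $\frac{\ell}{\rho p}\big(1+(\frac14+o(1))x\big)$ queries on a path of length $\ell=x\eps^2n$.

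Can a path of linear length be found faster? We show that it can, and we determine the best possible coefficient of $x$.

\begin{theorem}\label{thm:main}
For every $\delta>0$ there exists $\gamma>0$ such that the following holds for all fixed $\eps,x\in(0,\gamma)$ and $\ell=x\eps^2n$.
\begin{enumerate}[(a)]
\item Every adaptive algorithm making at most $\frac{\ell}{\rho p}\big(1+(\frac16-\delta)x\big)$ queries finds a path of length $\ell$ in $G\sim\GG(n,p)$ with probability at most $e^{-\Omega(n)}$.
\item Some adaptive algorithm making at most $\frac{\ell}{\rho p}\big(1+(\frac16+\delta)x\big)$ queries finds such a path whp.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows from the next two results, which also apply when $x$ is not small. It is convenient to write the number of queries as $t\rho n/p$. About $\rho n/p$ queries suffice to explore the giant component, so $t\le1$ is the range of interest.

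\begin{theorem}\label{thm:lower}
There exist $C,\eps_0>0$ such that the following hold for fixed $\eps\in(0,\eps_0)$ and $t\in(0,1]$, and for every adaptive algorithm making at most $t\rho n/p$ queries.
\begin{enumerate}[(a)]
\item The algorithm finds a path of length $\big(t-\frac12t^2+C\eps t^2\big)\rho^2n$ with probability at most $e^{-\Omega(n)}$.
\item For every $\delta>0$ there exists $\gamma>0$ such that, if $\eps,t<\gamma$, the same is true for the length $\big(t-(\frac23-\delta)t^2\big)\rho^2n$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:upper}
There exist $C,\eps_0>0$ such that for fixed $\eps\in(0,\eps_0)$ and $t\in(0,\frac23]$ some adaptive algorithm making at most $t\rho n/p$ queries finds whp a path of length $(f(t)-C\eps t^2)\rho^2n$, where
\[f(t)=\tfrac35\left((1-t)^{1/3}-(1-t)^2\right)=t-\tfrac23t^2-O(t^3).\]
\end{theorem}

For example, when $\eps$ is small, a path of length $\eps^2n$ costs between $0.585\eps n^2$ and $0.64\eps n^2$ queries. DFS needs about $\eps n^2$ queries to come close to this length. The function $f(1.1t)/t-(1-t/2)$ is concave, and it is positive at $0$ and at $1-1/\sqrt2$. Hence for small $\eps$ the two theorems determine the number of queries to within ten percent for every linear length up to $\eps^2n$. The algorithm goes on to reach the length $1.397\eps^2n$. We do not obtain the exact constant when $x$ is not small; see Section~\ref{sec:remarks}.

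Both proofs look at the moments when the exploration runs into its own past. Such a collision creates a vertex with three explored branches, of which a path can use only two. Our algorithm searches the three branches in parallel and gives up the one that first offers a way forward. This combines DFS with P\'osa's rotations \cite{Posa}. The lower bound shows that no algorithm can make collisions rarer or cheaper without losing more elsewhere. The loss at vertices of degree three also underlies the upper bound on the longest cycle in \cite{KW}, and counting edges that extend far in both directions is the key idea of \cite{IPV}. Unlike \cite{FKSV,IPV}, we do not reduce the problem to packing paths in $G$. We compare the run of the algorithm with its run after one vertex has been isolated.

Section~\ref{sec:aux} collects auxiliary lemmas. In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main} from Theorems~\ref{thm:lower} and~\ref{thm:upper}, which are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. Section~\ref{sec:remarks} contains open problems.

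\medskip
\noindent\textbf{Notation.} The length of a path is its number of edges. Algorithms may be randomised and never repeat a query. Constants in $e^{-\Omega(n)}$ may depend on all fixed parameters. We write $\EE[X;\mathcal A]$ for $\EE[X\mathbf 1_{\mathcal A}]$, and we omit rounding where it does not matter.

\section{Auxiliary Lemmas}\label{sec:aux}
\subsection{Concentration and sprinkling}
The first lemma trades a small probability of success for a small number of missing edges. It is Marton's coupling \cite{Marton}, carried out online in the spirit of \cite{EMM}.

\begin{lemma}\label{lem:marton}
Suppose that an algorithm making at most $Q$ queries finds a member of a family $\mathcal F$ of graphs with probability $q>0$. Then some algorithm making at most $Q$ queries always outputs a member of $\mathcal F$, and the expected number of edges of the output that it has not found is at most $\ln(1/q)+2\sqrt{pQ\ln(1/q)}$.
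\end{lemma}
\begin{proof}
We may assume that the given algorithm is deterministic and makes exactly $Q$ queries. Its answers are independent Bernoulli$(p)$ variables. Let $(Y_i)$ be their sequence conditioned on success, and put $p_i=\Pr[Y_i=1\mid Y_1,\dots,Y_{i-1}]$. The new algorithm feeds $(Y_i)$ to the old one. It also puts each query to $G$, and couples $Y_i$ with the true answer so that they differ with conditional probability $|p_i-p|$.

Let $\Delta_i=|\sqrt{p_i}-\sqrt p|$. The relative entropy of Bernoulli$(p_i)$ with respect to Bernoulli$(p)$ is at least $\Delta_i^2$. The chain rule therefore gives $\sum_i\EE\Delta_i^2\le\ln(1/q)$. Since $|p_i-p|\le\Delta_i^2+2\sqrt p\,\Delta_i$, the Cauchy--Schwarz inequality completes the proof.
\end{proof}

Next we join many paths into one by a standard sprinkling argument (compare \cite{DGK}). We use the following fact from \cite{BKS}: if a digraph has an arc from $A$ to $B$ for all disjoint sets $A,B$ of $k$ vertices, then it has a directed path missing at most $2k$ vertices.

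\begin{lemma}\label{lem:join}
Let $0<c'<c$ and $\alpha,b,q>0$ be constants. Suppose that for every $\eta>0$ and all large $n$, some algorithm making at most $bn^2$ queries finds in $\GG(n,c'/n)$, with probability at least $q$, a graph of maximum degree at most $2$ with at least $\alpha n$ vertices and at most $\eta n$ components. Then for every $\delta>0$ some algorithm making at most $(b+1-c'/c)n^2$ queries finds whp a path of length $(\alpha-\delta)n$ in $\GG(n,c/n)$.
\end{lemma}
\begin{proof}
Reserve each pair independently with probability $r=1-c'/c$. The unreserved edges form a graph $G_1\sim\GG(n,c'/n)$. Apply Lemma~\ref{lem:marton} in $G_1$, and delete from the output the edges that were not found and one edge of each cycle. Whp at most $2\eta n$ paths remain. Cut them into oriented paths of exactly $m$ vertices, where $m$ is a large constant. This loses at most $2\eta mn$ vertices.

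Now query the reserved pairs, of which there are whp at most $rn^2$. Given $G_1$, its non-edges are reserved edges of $G$ independently, each with probability at least $rp$. Draw an arc from one path to another if a reserved edge joins the last $\delta m/10$ vertices of the former to the first $\delta m/10$ vertices of the latter. Put $k=\delta n/(10m)$. Whp $G_1$ has $O(n)$ edges, and then the probability that some two disjoint families of $k$ paths have no arc from the first to the second is at most
\[4^{n/m}\exp\left(-(1-o(1))rc\delta^4n/10^4\right).\]
This is $o(1)$ if $m$ is large. A directed path missing at most $2k$ of our paths yields a path in $G$ with at least $(\alpha-2\eta m-2\delta/5)n$ vertices. It remains to take $\eta$ small.
\end{proof}

\subsection{Galton--Watson trees and paths}
Let $\mathcal T$ be a Poisson$(c)$ Galton--Watson tree. It is infinite with probability $\rho<2\eps$, so the probability $\rho_h$ that it has height at least $h$ tends to $\rho$. Put $\mu=c(1-\rho)=1-\eps+O(\eps^2)$.

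Given $h$, call a vertex of a rooted tree \emph{deep} if it has a descendant $h$ generations below it. The tree is an \emph{$r$-fork} if there is a descending path $x_1\dots x_r$ starting at the root, together with two descending paths $y_1\dots y_r$ and $y_1'\dots y_r'$, such that:
\begin{itemize}
\item for $i<r$, the only deep children of $x_i$, $y_i$, $y_i'$ are $x_{i+1}$, $y_{i+1}$, $y_{i+1}'$ respectively;
\item $x_r$ has exactly two deep children, namely $y_1$ and $y_1'$;
\item each of $y_r$ and $y_r'$ has exactly one deep child.
\end{itemize}
The vertices $y_r$ and $y_r'$ are the \emph{tips} of the fork.

\begin{lemma}\label{lem:fork}
Let $A>0$ and $R=\lfloor A/\eps\rfloor$. As $h\to\infty$, the probability that $\mathcal T$ is an $r$-fork for some $r\le R$ tends to $\varphi=\frac c2\rho^2\sum_{r=1}^R\mu^{3r}$. Moreover, $\varphi/\rho\to\frac13(1-e^{-3A})$ as $\eps\to0$.
\end{lemma}
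\begin{proof}
In the limit, a vertex is deep if it has infinitely many descendants. By Poisson thinning, each of the $3r-1$ vertices with one deep child contributes a factor $ce^{-c\rho}=\mu$. The vertex $x_r$ contributes $c\mu/2$, and the deep children of the tips contribute $\rho$ each. The second statement follows from $\rho\sim2\eps$ and $1-\mu^3\sim3\eps$.
\end{proof}

The next lemma describes one step of our algorithm. Consider a population in which each individual can be scanned for one unit of time, except for the ancestor, which can be scanned indefinitely. Scanning produces children at rate $\beta>0$ and \emph{signals} at rate $\theta>0$. We scan depth first: a new child is put on top of the stack and scanned at once, and an individual leaves the stack when its time is used up. We stop at the first signal.

\begin{lemma}\label{lem:step}
Let $\kappa$ be the unique positive root of $\kappa=\theta+\beta(1-e^{-\kappa})$. The time spent on the ancestor is exponential with rate $\kappa$, and it is independent of the final stack. The number $N$ of individuals above the ancestor in this stack is geometric with mean $\kappa/\theta-1$. Given $N$, their unused times are independent and identically distributed, with mean at least $1/2$.
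\end{lemma}
\begin{proof}
Call a child fruitful if it or one of its descendants would produce a signal. If this has probability $\pi$, then signals and fruitful children together arrive at rate $\theta+\beta\pi$. So $\pi=1-e^{-\theta-\beta\pi}$, and this rate equals $\kappa$. The first such arrival is a signal with probability $\theta/\kappa$, independently of its time. Otherwise it is a fruitful child, which stays on the stack. The same analysis applies to that child, with the arrival time conditioned to be at most $1$. This conditioned time has a decreasing density on $[0,1]$, and so its mean is at most $1/2$.
\end{proof}

\subsection{Properties of random graphs}
The following facts are standard. The first is the local convergence in probability of $\GG(n,c/n)$ to $\mathcal T$ (see \cite[Chapter 2]{vdH}). The second follows from it, since the size of a ball of fixed radius has bounded moments. An embedding of a tree with a marked vertex is \emph{extendable} if a path of length $h$ starts at the image of that vertex and otherwise avoids the image of the tree.

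\begin{lemma}\label{lem:local}
Let $G\sim\GG(n,c/n)$, and fix $h$ and a radius.
\begin{enumerate}[(a)]
\item The ball around a given vertex is whp a tree with at most $\log n$ vertices. For any property of rooted balls, the proportion of vertices whose ball has it tends in probability to the corresponding probability for $\mathcal T$.
\item A fixed tree with $j$ edges has $(c^j+o(1))n$ embeddings in $G$. If one of its vertices is marked, $(c^j\rho_h+o(1))n$ of them are extendable. All moments of these $o(1)$ terms tend to zero.
\end{enumerate}
\end{lemma}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Assume that $\delta<\frac16$, and let $\xi=\ell/(\rho^2n)=(\frac14+O(\eps))x$. The two numbers of queries in the theorem equal $t\rho n/p$, where $t=\xi+(\frac23\pm4\delta+O(\eps))\xi^2$. Equivalently,
\[\xi=t-\left(\tfrac23\pm4\delta+O(\eps+t)\right)t^2.\]
Let $\gamma$ be small. With the minus sign we have $\xi\ge t-(\frac23-\delta)t^2$, and Theorem~\ref{thm:lower}(b) gives (a). With the plus sign we have $\xi\le f(t)-C\eps t^2$, and Theorem~\ref{thm:upper} gives (b).\qed

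\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}
Put $s=t\rho$ and $Q=sn/p$, and let $\ell$ be the length in the part being proved. Suppose that, along a sequence of values of $n$, a path of length $\ell$ can be found with $Q$ queries and with probability $e^{-o(n)}$. By Lemma~\ref{lem:marton}, some algorithm makes exactly $Q$ queries and outputs a path $P$ of length $\ell$ on vertices of $[n]$, with $o(n)$ unfound edges in expectation.

Let $P^\circ$ be the set of vertices from which $P$ continues along $2h$ found edges in both directions. We let $h=h(n)\to\infty$ so slowly that $\EE|P^\circ|=\ell-o(n)$ and that Lemma~\ref{lem:local} remains valid for our purposes, with radius $20h$ and with $\rho_h=\rho+o(1)$.

\emph{Time} $u\in[0,1]$ means the moment after $uQ$ queries. A vertex is \emph{discovered} when the first edge at it is found, and the other endpoint of this edge is its \emph{finder}. Let $D_u$ be the set of vertices discovered by time $u$, and let $D=D_1$. A found edge is \emph{double} if it discovers both its endpoints.

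Let $U_v$ be the set of vertices at which a path of length $h$ starts in $G-v$, so that whp $|U_v|=(\rho+o(1))n$. The neighbours of $v$ in $U_v$ are its \emph{deep neighbours}. Let $K$ be the set of vertices with at least two deep neighbours. Then $P^\circ\subseteq D\cap K$. Let $D'$ be the set of discovered vertices whose finder is a deep neighbour. Write $\EE|D'|=dn$, and let $\sigma n$ be the expected number of double edges.

Let $G_v$ be obtained from $G$ by deleting the edges at $v$, and run the algorithm on $G_v$ with the same coins. Conditioning on $G_v$ will always include these coins. Let $S_v$ be the set of vertices whose pair with $v$ is queried in this run. Let $z_v(u)$ be $p$ times the number of them queried by time $u$, and let $z_v'(u)$ count in the same way only those in $U_v$. We use two facts.

First, the runs on $G$ and $G_v$ agree until $v$ is discovered, and given $G_v$ the pairs at $v$ are edges independently with probability $p$. In particular, the finder of $v$ is its first neighbour in $S_v$. Second, $G_v$ is distributed as $G$ conditioned on $v$ being isolated, an event of probability at least $1/3$. Thus for every nonnegative function $Y$ of the graph and the run,
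\begin{equation}\label{eq:isolate}
\EE\,Y(G_v)\le3\,\EE\,Y(G).
\end{equation}
For instance, $\sum_v\EE z_v(1)\le6pQ=6sn$.

\begin{lemma}\label{lem:first}
We have $\sigma\le2(s-d)+o(1)$. The expected number of double edges whose endpoints are deep neighbours of each other is at most $\rho^2\sigma n+o(n)$. Moreover,
\begin{equation}\label{eq:first}
\frac{\EE|D\cap K|}{n}\le\rho s-\frac{1-\rho}{2}s^2-\rho(1-t-3\rho)(s-d)+o(1).
\end{equation}
\end{lemma}
\begin{proof}
Suppose that a double edge $vw$ has just been found, and condition on the answers so far and on $G-v-w$. The other pairs at $v$ and $w$ are edges independently, each with probability at most $p$. Whp at most $(\rho+o(1))n$ vertices start a path of length $h-1$ in $G$, and the exceptional event contributes $o(n)$ to the expectations below. Outside it, $v$ and $w$ are deep neighbours of each other independently, each with probability at most $1-e^{-c\rho}+o(1)=\rho+o(1)$. This proves the second statement. The expected number of found edges is $sn$, so we also get $d\le s-\sigma+2\rho\sigma+o(1)$, which proves the first.

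Now condition on $G_v$. Let $i_1<i_2<\cdots$ be the positions of the members of $U_v$ in the order in which $S_v$ is queried. The $j$-th of these vertices is the finder of $v$ with probability $\omega_j=p(1-p)^{i_j-1}\le p$. Hence $d_v:=\Pr[v\in D'\mid G_v]=\sum_j\omega_j$. Given that it is the finder, $v$ has no other deep neighbour with probability
\[(1-p)^{|U_v|-j}\ge(1-\rho-o(1))(1+pj)\ge(1-\rho-o(1))(1+\omega_1+\dots+\omega_j).\]
Summing over $j$, we obtain whp
\[\Pr[v\in D'\cap K\mid G_v]\le\psi(d_v)+o(1),\qquad\text{where }\psi(y)=\rho y-\tfrac{1-\rho}{2}y^2.\]
By Jensen's inequality, $\EE|D'\cap K|\le(\psi(d)+o(1))n$.

Given $G_v$ and a finder outside $U_v$, the vertex $v$ lies in $K$ with probability at most $(p|U_v|)^2/2$, which is whp at most $\rho^2$. Also $\EE|D\setminus D'|\le(s+\sigma-d)n\le(3(s-d)+o(1))n$. Finally, concavity gives $\psi(d)\le\psi(s)-\psi'(s)(s-d)$, and $\psi'(s)\ge\rho(1-t)$. Together these estimates give \eqref{eq:first}.
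\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(a)]
If $t\le\frac12$, the term of \eqref{eq:first} containing $s-d$ is at most $o(1)$. If $t>\frac12$, it is at most $3\rho^2s+o(1)\le6\rho^3t^2+o(1)$. Hence
\[\ell\le\EE|D\cap K|+o(n)\le\left(t-\tfrac12t^2+7\rho t^2+o(1)\right)\rho^2n,\]
which is a contradiction for $C=15$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(b)]
Suppose that (b) fails for some $\delta<\frac16$. Then the setting above is available for a sequence of pairs $(\eps,t)\to(0,0)$, with $\ell=(\rho s-(\frac23-\delta)s^2)n$. For each pair we take $n$ so large that every quantity which vanishes as $n\to\infty$ is below $(\eps t)^{10}$. We call such errors negligible and omit them. \emph{For the rest of this proof, $o(\cdot)$ and $O(\cdot)$ refer to the sequence of pairs.} Thus $c=1+o(1)$ and $s=o(\rho)$.

Let $W=|(D\cap K)\setminus P^\circ|$. Comparing \eqref{eq:first} with $\EE|D\cap K|=\ell+\EE W$ gives
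\begin{equation}\label{eq:near}
s-d=o(s),\qquad\sigma=o(s),\qquad\EE W\le\left(\tfrac16-\delta+o(1)\right)s^2n.
\end{equation}
In particular, $\EE W=o(s\rho n)$. We shall contradict the last inequality in \eqref{eq:near}. We first show that the queries are spread evenly over the vertices.

\begin{claim}\label{cl:reg}
There is $\zeta=o(1)$ with the following property. Call $v$ \emph{regular} if $z_v(u)$ and $z_v'(u)$ are within $\zeta s$ of $us$ for all $u$. Then
\[\sum_v\Pr[v\text{ is irregular}]=o(n)\qquad\text{and}\qquad\sum_v\EE[z_v(1);v\text{ is irregular}]=o(sn).\]
\end{claim}
\begin{proof}
Fix $u$. We have $z_v(u)\le p|D_u(G_v)|+g_v(G_v)$, where $g_v$ is $p$ times the number of queries at $v$ made when both endpoints are undiscovered. In the run on $G$ we have $\sum_v\EE g_v=2\sigma n$, and $|D_u|$ is at most a Bin$(uQ,p)$ variable plus the number of double edges. By \eqref{eq:isolate} and \eqref{eq:near}, it follows that $\sum_v\EE(z_v(u)-us)_+=o(sn)$. On the other hand,
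\[\sum_v\EE z_v'(u)\ge\EE|D'\cap D_u|\ge(d-(1-u)s-\sigma)n=(us-o(s))n.\]
As $z_v'\le z_v$, both $\sum_v\EE|z_v(u)-us|$ and $\sum_v\EE|z_v'(u)-us|$ are $o(sn)$. The claim follows from Markov's inequality at a fine grid of times and from monotonicity in $u$.
\end{proof}

Fix $A$ with $e^{-3A}<\delta$, and let $R$ and $\varphi$ be as in Lemma~\ref{lem:fork}. A vertex of a graph is a \emph{fork} if its ball of radius $2R+h$ is a tree which, rooted at that vertex, is an $r$-fork for some $r\le R$.

In estimating the probability of an event at a vertex $a$, we assume that $|U_a|$ and the number of forks of $G_a$ are $\rho n$ and $\varphi n$ up to negligible errors. We also assume that the ball of radius $20h$ around $a$ in $G$ is a tree with at most $\log n$ vertices. Each vertex contributes a bounded amount to the counts concerned, so by Lemma~\ref{lem:local} the resulting errors are negligible.

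A \emph{claw} is a union of three paths of a common length $r\in[1,R]$ that share only their first vertex, the \emph{centre}, subject to the following conditions. The ball of radius $5h$ around the centre is a tree. Neighbours in the claw are deep neighbours of each other. The centre has exactly three deep neighbours, and every other vertex of the claw has exactly two. The three leaves of a claw are its \emph{ends}. The definitions give three properties.
\begin{enumerate}[(i)]
\item A vertex $a$ is an end of a claw containing the edge $ax$ if and only if $a$ has exactly two deep neighbours, $x$ is one of them, and $x$ is a fork of $G-a$. The other two ends are then the tips of $x$.
\item Ends lie in $K$, and a vertex is an end of at most two claws.
\item If an end lies in $P^\circ$, then $P$ leads from it through the centre to another end. Hence the three ends cannot all lie in $P^\circ$.
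\end{enumerate}
A claw is \emph{complete} if its three ends are in $D$. A discovered end is an \emph{entrance} of the claw if its finder is not its neighbour in the claw.

We need two auxiliary sets. Let $B_1$ consist of the forks $x$ having a discovered tip whose finder is not the next vertex on the way to $x$. For a constant $A'$ and $R'=\lfloor A'/\eps\rfloor$, let $B_2$ consist of the vertices $y$ with the following property. Some discovered vertex $v$ starts a path of length at most $R'$ to $y$ and a path of length $h+1$, these paths meet only in $v$, and neither uses the edge that discovered $v$.

\begin{claim}\label{cl:B}
$\EE|B_1|=O(sn)$ and $\EE|B_2|=O(sn)$, with constants depending on $A$ and $A'$.
\end{claim}
\begin{proof}
Let $T$ be a rooted tree with $k$ edges and a marked leaf, and let $j$ be the degree of its root. Count the extendable embeddings of $T$ that send the root to a discovered vertex $v$ and avoid the edge that discovered $v$. Given $G_v$, their expected number is at most $z_v(1)p^j$ times the number of suitable embeddings in $G-v$ of the $j$ trees obtained by deleting the root. By Lemma~\ref{lem:local}(b), this number is at most $n^jc^{k-j}\rho$, up to a negligible relative error. Summing over $v$ gives at most $6c^k\rho sn$ in expectation.

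For $B_1$, root $T$ at the tip in question, and let it consist of the paths to $x$ and to the deep child of the other tip. This gives one tree with $3r$ edges for each $r\le R$. For $B_2$ there is one tree with $k$ edges for each $k\le R'+1$. Since $\rho R$, $\rho R'$, $c^R$ and $c^{R'}$ are bounded, the claim follows.
\end{proof}

In the next three claims $u\in(0,1)$ is fixed.

\begin{claim}\label{cl:enter}
The expected number of claws with an entrance in $D_u$ is at least $us\varphi n-o(s\rho n)$.
\end{claim}
\begin{proof}
Let $a$ be regular, and condition on $G_a$. Consider the event that $a$ has exactly two neighbours in $U_a\cup S_a$: a vertex of $U_a$ queried with $a$ by time $u$, and a fork of $G_a$ outside $B_1(G_a)\cup S_a$. As $p|U_a\cup S_a|=o(1)$, its probability is at least
\[(1-o(1))\,us\,\big(\varphi-2s-p|B_1(G_a)|\big)_+.\]
On this event $a\in D_u$ is an entrance of a claw, by (i). It is the earliest entrance of that claw, because the runs on $G$ and $G_a$ agree until $a$ is discovered. So different vertices $a$ give different claws. Now sum over $a$, using \eqref{eq:isolate} and Claims~\ref{cl:reg} and~\ref{cl:B}.
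\end{proof}

\begin{claim}\label{cl:one}
The expected number of claws with exactly one end in $D_u$ is $o(s\rho n)$.
\end{claim}
\begin{proof}
Let $I$ be the number of maximal subpaths of $P$ inside $D_u$. If the end in $D_u$ lies in $P^\circ$, then by (iii) it is within distance $2R$ of an endpoint of its subpath. So there are at most $2W+8RI$ such claws, and it suffices to show that $\EE I=o(s\rho^2n)$.

Call a vertex of $P^\circ$ a \emph{seed} if its finder is not one of its neighbours on $P$. Consider a vertex that is discovered first in its subpath. Either it lies outside $P^\circ$, or it is a seed, or it lies on a double edge whose endpoints are deep neighbours of each other. The first case is negligible. The third contributes $o(s\rho^2n)$, by Lemma~\ref{lem:first} and \eqref{eq:near}.

To count seeds, cut $P$ into pieces of $R'$ vertices. The number of pieces is $O(s\rho^2n/A')$, with an absolute implied constant. Two seeds of one piece that are discovered simultaneously lie on a short cycle, which is negligible. Suppose then that $v$ is a seed and that another seed of its piece was discovered earlier. That seed is discovered by the same edge in the run on $G_v$. Hence the neighbour of $v$ on $P$ on its side lies in $B_2(G_v)$. So, besides its finder, $v$ has two deep neighbours, one of them in $B_2(G_v)$. Given $G_v$, this has probability at most
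\[z_v(1)\cdot p|B_2(G_v)\cap U_v|\cdot p|U_v|.\]
By \eqref{eq:isolate} and Claim~\ref{cl:B}, regular vertices contribute $O(s^2\rho n)=o(s\rho^2n)$ in total. By Claim~\ref{cl:reg}, irregular vertices contribute $O(\rho^2)\cdot o(sn)$. As $A'$ is arbitrary, the claim follows.
\end{proof}

Call a claw \emph{$u$-ripe} if two of its ends lie in $D_u$, one of these is an entrance, and none of its ends is an end of a complete claw. Its third end is then never discovered. By (ii) and (iii) there are at most $2W$ complete claws, and at most $8W$ claws have an end in common with a complete claw. Claims~\ref{cl:enter} and~\ref{cl:one} therefore show that
\begin{equation}\label{eq:ripe}
\EE\,\#\{u\text{-ripe claws}\}\ge us\varphi n-o(s\rho n).
\end{equation}

We now express this in terms of the run on $G_a$. Let $X_a(u)$ be the set of forks $x\in B_1(G_a)\setminus S_a$ satisfying two conditions:
\begin{itemize}
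\item both tips of $x$ lie in $D_u(G_a)$;
\item for neither tip $b$ is the deep child of $b$ a fork of $G_a-b$ with both tips in $D(G_a)$.
\end{itemize}
The second condition concerns the only other claw that can have $b$ as an end, namely the one leading away from $x$. Put $\chi_a(u)=p|X_a(u)|$.

\begin{claim}\label{cl:chi}
$\sum_a\EE[\chi_a(u);a\text{ is regular}]\ge(us\varphi/\rho-o(s))n$.
\end{claim}
\begin{proof}
If $a$ is the undiscovered end of a $u$-ripe claw, then the runs on $G$ and $G_a$ coincide. By (i), $a$ has a neighbour in $X_a(u)$ and one more deep neighbour. Given $G_a$, the expected number of such claws is thus at most $c\rho\chi_a(u)$. By \eqref{eq:ripe}, it remains to show that irregular vertices $a$ account for $o(s\rho n)$ ripe claws in expectation.

Let $\Lambda$ be a large constant. When $|B_1(G_a)|\le\Lambda sn$ we have $\chi_a(u)\le c\Lambda s$, so by Claim~\ref{cl:reg} these cases contribute $o(s\rho n)$. If $|B_1(G_a)|>\Lambda sn$ and $a$ is undiscovered, then $|B_1(G)|>\Lambda sn-\log n$, since only forks near $a$ are affected. By Claim~\ref{cl:B} this event has probability $O(1/\Lambda)$. By (ii), the number of ripe claws never exceeds $|D\cap K|\le\ell+1+W$. So these cases contribute at most $O(\ell/\Lambda)+\EE W$. As $\ell\le s\rho n$ and $\Lambda$ is arbitrary, the claim follows.
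\end{proof}

Call $a$ a \emph{closer} if, when it is discovered, it is an end of a claw whose other two ends were discovered earlier, and neither of these is an end of another claw with three ends discovered by that moment. Choose one such claw for each closer.

The chosen claws have no ends in common. Indeed, let $a\ne a'$ be closers, with $a$ discovered no later than $a'$. The other ends of the claw of $a$ were discovered before $a$, so $a'$ is not among them. The other ends of the claw of $a'$ avoid the claw of $a$ by the definition of a closer. By (iii), there are therefore at most $W$ closers.

Fix an integer $J>1/\delta$. Let $a$ be regular, and condition on $G_a$. Suppose that $a$ has exactly two neighbours in $U_a\cup S_a$: a vertex of $U_a$ queried with $a$ between times $j/J$ and $(j+1)/J$, and a member of $X_a(j/J)$. Then $a$ is a closer. These events are disjoint for $j=1,\dots,J-1$, and the $j$-th has probability at least $(1-o(1))\frac sJ\chi_a(j/J)$. By Claim~\ref{cl:chi} and Lemma~\ref{lem:fork},
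\[\EE W\ge(1-o(1))\frac sJ\sum_{j=1}^{J-1}\frac{js}{J}\cdot\frac\varphi\rho\,n\ge\left(\frac{(1-\delta)^2}{6}-o(1)\right)s^2n.\]
This contradicts \eqref{eq:near} and completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}
By Lemma~\ref{lem:join}, it is enough to build a large graph of maximum degree $2$ with few components.

\begin{lemma}\label{lem:build}
There is an absolute constant $C_0$ such that the following holds for small $\eps$, for $t\in(0,\frac23]$, and for all sufficiently small $\eta>0$. Some algorithm whp makes at most $(1+o(1))t\rho n/p$ queries and finds a graph $F$ of maximum degree at most $2$. The expected number of vertices of $F$ is at least $(f(t)-C_0\eps t^2)\rho^2n$, and the expected number of its components is at most $3\eta n$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Fix $q>0$. In Lemma~\ref{lem:build}, the number of vertices of $F$ is at least its mean minus $qn$ with probability at least $q$, because it never exceeds $n$. The number of components exceeds $6\eta n/q$ with probability at most $q/2$. So the hypothesis of Lemma~\ref{lem:join} holds, with probability $q/3$. Apply this with $c$ and $t$ replaced by slightly smaller values, and with $q$ and $\delta$ small. All the bounds are continuous in $c$ and $t$, so the theorem follows with $C=C_0+1$.
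\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:build}]
We first pass to continuous time, then describe the algorithm, and finally analyse it.

\medskip\noindent\textbf{Scanning.}
Each vertex $v$ has a \emph{capacity} $y_v$, initially $1$. \emph{Scanning} $v$ lowers $y_v$ continuously. While $y_v$ drops by $dy$, a \emph{link} from $v$ to each $w\ne v$ appears with probability $p^*y_w\,dy$, where $p^*=-\ln(1-p)$. Time is now the total capacity scanned.

This process can be realised by queries. Links of the pair $vw$ should arrive at rate $p^*$ with respect to the clock $1-y_vy_w$. Draw an exponential variable of rate $p^*$, conditioned to be at most $1$, and query $vw$ when the clock reaches it. If the answer is positive, declare the first link of this pair, and generate its later links with private coins. If both vertices are being scanned, choose the direction of the link in proportion to the two rates. As $1-e^{-p^*}=p$, the links have the correct law, and every link is a found edge.

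By time $\tau n$ there are whp at most $(c\tau+o(1))n$ links. The first $Q$ queries receive $pQ+o(n)$ positive answers whp, so whp at most $(\tau+o(1))n^2$ queries have been made. We stop at time $\tau^*n$, where $\tau^*=t\rho/c$. This respects the required number of queries.

Initially $\eta n$ vertices are \emph{reached} and the others are \emph{fresh}. A fresh vertex becomes reached when a link arrives at it, and only reached vertices are scanned. A link to a reached vertex is a \emph{collision}. Put
\[a(\tau)=1-\tau-(1-\eta)e^{-c\tau},\qquad\beta=c(1-\eta)e^{-c\tau},\qquad\theta=ca(\tau).\]
Every fresh vertex receives a link at rate $p^*$, whatever we scan. By Chernoff's bound, whp the number of fresh vertices at time $\tau n$ is within $n^{2/3}$ of $\beta n/c$ throughout. We check this at the start of each of the rounds below, and we halt if it fails. Halting affects the estimates only through their $o(\cdot)$ terms. The total capacity of the reached vertices is then $Y=a(\tau)n+O(n^{2/3})$.

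The concave function $a$ has a unique positive root $\rho_\eta>\rho$, and $\rho_\eta\to\rho$ as $\eta\to0$. In particular, $a$ is bounded away from zero on $[0,\tau^*]$. Substitution shows that the root in Lemma~\ref{lem:step} is
\[\kappa=c(\rho_\eta-\tau).\]

\medskip\noindent\textbf{The algorithm.}
We maintain a multigraph $F$ of links, of maximum degree at most $2$, which contains every reached vertex of positive capacity. Initially $F$ consists of the $\eta n$ reached vertices and has no edges. Time is divided into \emph{rounds} of duration $M=\lceil\log n\rceil$. In each round we evaluate $\beta,\theta,\kappa,Y$ at its start, and we put $k=\lfloor\theta(M-M^{2/3})\rfloor$.

At the start of a round, set aside one edge of each cycle of $F$. Connect the resulting paths into a single cycle $\Gamma_0$ by imaginary edges, called \emph{joints}, one for each component of $F$. Choose vertices $v_0,v_1$ independently, with probabilities proportional to their capacities. Remove the edge of $\Gamma_0$ from $v_0$ to its successor $b$, and pretend that there is a collision from $b$ to $v_1$.

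We now perform $k$ \emph{steps}. Before step $i$, the working graph $\Gamma$ is a disjoint union of a path and some cycles. One endpoint $b$ of the path is the \emph{head}, and there is a collision from $b$ to $v_i$. Consider three \emph{arms} in $\Gamma$. One starts at $b$ and runs along the path. The other two start at the two neighbours of $v_i$ and run away from $v_i$.

Scan the three arms simultaneously and at equal speeds, each at its first vertex of positive capacity. When a link to a fresh vertex appears, pause the arms and scan depth first from that vertex. If the stack empties, resume. The step ends at the first collision, whose target is $v_{i+1}$. At this moment one arm, the \emph{winner}, has a current vertex $w$ that carries a stack $w_1,\dots,w_N$, with $N\ge0$, and the collision comes from the last vertex of $w,w_1,\dots,w_N$. Update $\Gamma$ as follows.
\begin{itemize}
\item Delete the vertices of the winner that precede $w$. They have capacity zero.
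\item If the winner starts next to $v_i$, make sure that the edge from $v_i$ into the winner is removed, and add $bv_i$. We call such a step a \emph{jump}.
\item Append the path $ww_1\dots w_N$. Its last vertex is the new head.
\end{itemize}
The result is again a path together with some cycles.

The round \emph{fails} as soon as one of the following happens.
\begin{itemize}
\item Its time runs out before the $k$ steps are finished, or more than $10M$ links appear during these steps.
\item One of $v_0,\dots,v_k$ is not in $\Gamma_0$.
\item Two of $v_0,\dots,v_k$ coincide, or are separated along $\Gamma_0$ by initial capacity at most $3M$.
\end{itemize}
At most $M$ capacity is scanned in a round. So, as long as the round has not failed, the portions of $\Gamma_0$ visited from different vertices $v_i$ are disjoint, and the arms never meet.

If the round succeeds, the new $F$ consists of the vertices and the real edges of $\Gamma$, together with each edge that was set aside and whose endpoints both still have their joints. If it fails, we keep the old $F$ and add all newly reached vertices as isolated vertices. In either case we spend any remaining time scanning arbitrary reached vertices, and we add the vertices reached in this way to $F$ as isolated vertices.

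\medskip\noindent\textbf{One round.}
Condition on the past. In an \emph{ideal} round, links to fresh vertices and collisions occur at rates exactly $\beta$ and $\theta$, the arms never run out, and the $v_i$ are independent and proportional to the initial capacities. A successful round has at most $10M$ links, and each $v_i$ with $i\le k$ is untouched when it is hit. All relevant rates therefore agree with the ideal ones up to factors $1+O(n^{-1/3})$. It follows that on successful rounds the real and the ideal laws have likelihood ratio $1+o(1)$, uniformly.

An ideal round succeeds whp. Indeed, its duration is a sum of $k$ exponential variables of rate $\theta$, links arrive at rate $\beta+\theta\le c$, and two of the $v_i$ are too close with probability $O(M^3/n)$. We may thus estimate expectations in the ideal round, at a cost of $o(M)$. The expected number of isolated vertices added in a round is also $o(M)$, since failure is rare and the expected remaining time is $o(M)$.

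Apply Lemma~\ref{lem:step}, with the three arms together as the ancestor. The ideal steps are independent of each other and of the $v_i$. In each step the winner is uniform, the capacity scanned on it is exponential with rate $3\kappa$, and the stack is independent of both. The expected number of appended vertices is $k(\kappa/\theta-1)$.

To count deletions, divide the steps into \emph{tours}. A new tour begins with each jump, and the first tour begins with the cut at $v_0$. In the tour that begins at $v_i$, the winners consume capacity from the vertices appended during that tour, last in first out. When none is left, they consume capacity from $\Gamma_0$, moving away from $v_i$. Let $m'$ and $m''$ be the expected amounts of these two kinds, summed over the round. They do not depend on $F$, and
\[m'+m''=\frac{k}{3\kappa}.\]

Reveal the capacity of an appended vertex only when a winner first arrives at it. Every appended vertex that is deleted has been revealed, and the revealed capacity exceeds the consumed capacity by at most $k$. The capacities are independent, with mean at least $1/2$. By Wald's identity, the expected number of deleted appended vertices is at most $2(m'+k)$.

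Next, condition on the outcomes of the steps, and consider a tour that consumes capacity $m$ from $\Gamma_0$. It removes a given edge of $\Gamma_0$ only if the capacity between its starting vertex $v_i$ and that edge, in the direction of the tour, is at most $m$. The vertices $v_i$ for which this holds have total capacity at most $m+1$. There are at most $k+1$ tours, so each edge of $\Gamma_0$ is removed with probability at most
\begin{equation}\label{eq:remove}
\frac{m''+k+1}{Y}.
\end{equation}
The same argument gives this bound for each vertex of $\Gamma_0$.

Let $L=|V(F)|$. We have shown that the conditional expectation of the change of $L$ in the round is at least
\[k\left(\frac\kappa\theta-1\right)-2(m'+k)-\frac LY(m''+k+1)-o(M).\]
This is linear in $L$, so we may average over the past. Write $\lambda=\EE L/n$ and $\omega=\frac{1}{3(\rho_\eta-\tau)}+2c$. Since $k=(1-o(1))\theta M$ and $\theta=ca$, the round increases $\lambda$ by at least
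\begin{equation}\label{eq:drift}
\frac Mn\big(\kappa-\theta-\omega\max\{2a,\lambda\}-o(1)\big).
\end{equation}

\medskip\noindent\textbf{The number of components.}
The number of components of $F$ that are paths is $Z=|V(F)|-|E(F)|$. The links form a subgraph of a multigraph with independent Poisson$(p^*)$ multiplicities. This multigraph has $O(1)$ cycles of each fixed length in expectation, so $F$ has $o(n)$ cycles in expectation.

After a successful round, $\Gamma$ has one edge fewer than it has vertices, and its only imaginary edges are joints and possibly the edge added in the first step. Each removed joint prevents at most two of the edges set aside from being restored. Hence, apart from the added isolated vertices, $Z$ grows by at most $2$ plus twice the number of removed joints. By \eqref{eq:remove}, the expected increase is at most
\[o(M)+\frac Mn\,(2\omega+o(1))\,(\EE Z+o(n)).\]
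As $\tau^*\le\frac23\rho$, we have $\int_0^{\tau^*}2\omega\,d\tau\le\frac23\ln3+4\rho<1$. Initially $Z=\eta n$. By Gr\"onwall's inequality, the final expected number of components is at most $(e\eta+o(1))n\le3\eta n$.

\medskip\noindent\textbf{The number of vertices.}
The expression in \eqref{eq:drift} is Lipschitz in $\lambda$. So the final value of $\lambda$ is at least $y(\tau^*)-o(1)$, where
\[y'=\kappa-\theta-\omega\max\{2a,y\},\qquad y(0)=0.\]
The solution depends continuously on $\eta$, so it suffices to bound it for $\eta=0$, at the price of increasing $C_0$ by one. Put $y(\rho u)=c\rho^2\Psi(u)$. Then
\[\Psi'=1-u-\frac a\rho-\left(\frac{1}{3(1-u)}+2c\rho\right)\max\left\{\frac{2a}{c\rho^2},\Psi\right\}.\]
Since $a(0)=a(\rho)=0$ and $a''\ge-c^2$, we have $a(\rho u)\le\frac12c^2\rho^2u(1-u)$. The function $f$ is concave and satisfies
\[f(0)=0,\qquad f'(u)=1-u-\frac{f(u)}{3(1-u)},\qquad u(1-u)\le f(u)\le u.\]
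Thus, at any $u\le\frac23$ with $\Psi(u)\le f(u)$, the maximum above is at most $cf(u)$, and so $\Psi'(u)\ge f'(u)-O(\eps u)$. Integrating from the last point at which $\Psi\ge f$ gives $\Psi(u)\ge f(u)-O(\eps u^2)$. Finally, $cf(t/c)\ge f(t)$ by concavity, and therefore
\[y(\tau^*)=c\rho^2\Psi(t/c)\ge\left(f(t)-O(\eps t^2)\right)\rho^2.\qedhere\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
In the limit $\eps\to0$, we have shown that the longest path that can be found with $t\rho n/p$ queries has length between $f(t)\rho^2n$ and $(t-\frac12t^2)\rho^2n$ for $t\le\frac23$. We have also shown that the first bound is correct up to $o(t^2)\rho^2n$ as $t\to0$. For a fixed $t$ a gap remains, and we have not proved that the normalised length converges.

\begin{ques}
Does the optimal length, divided by $\rho^2n$, converge for every $t\in(0,1]$ as $n\to\infty$ and then $\eps\to0$? If so, what is the limit?
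\end{ques}

The limit cannot be $f$ throughout. With $(1+o(1))\rho n/p$ queries one can reveal the whole giant component, and Anastos \cite{Ana} proved that it contains whp a cycle of length $1.581\eps^2n$, which is more than our algorithm reaches. One visible source of loss is that the algorithm never reuses an arm that it has deleted. It would be interesting to know whether a path of nearly maximum length can be found without exploring almost all of the giant component.

Our estimates use that $\eps$ is small in an essential way. The queries that detect collisions then cost little compared with the length that they save. For larger $c$ this cost matters at second order, and we do not know what replaces the coefficient $\frac16$ of Theorem~\ref{thm:main}.

\end{document}
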